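\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,appendix}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\title{Random Rank-Dependent Utility: Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Choice frequencies identify the distribution of preferences under expected utility, but not under several of its generalizations. This paper shows that they do under rank-dependent utility. If prizes range over an interval, binary choice probabilities determine the joint distribution of the utility function and the probability weighting function. Both are nonparametric, and we assume only that they are continuous and increasing with derivatives positive almost everywhere. The result extends to cumulative prospect theory under standard conditions. With logit or probit errors of heterogeneous precision, both models are identified without any differentiability, given a tail or support condition. With a finite set of at least three prizes, random rank-dependent utility is identified if and only if there are at least four. Finally, random cautious expected utility is not identified even with an interval of prizes.
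\end{abstract}

\section{Introduction}
Random utility theory explains choice frequencies by heterogeneity: the probability that an option is chosen is the share of the population that ranks it first. An analyst who observes these shares, but never sees the same person choose twice, would like to recover the distribution of preferences. For choice among lotteries, \citet{GP} show that she can do so if everyone maximizes expected utility.

\citet{Lin20} asks whether this remains true beyond expected utility. He finds that it fails for betweenness preferences and suggests that such failure is typical. He names three models left for future work: disappointment aversion, rank-dependent utility, and cautious expected utility. \citet{Lin26} proves uniqueness for disappointment aversion. He also shows that monotone weighted utility is identified with three prizes but not with four. All of these results concern preferences with linear indifference sets. They do not cover the two models that dominate empirical work, rank-dependent utility (RDU; \citealp{Quiggin}) and cumulative prospect theory (CPT; \citealp{TK}).

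There is reason to doubt identification in these models. An RDU agent is described by two unknown functions, a utility for prizes and a weighting of probabilities. Either can account for a given risk premium, and they may be correlated in any way across the population. We nevertheless have three positive findings, all for monetary prizes and binary menus.

First, binary choice probabilities identify the distribution of RDU preferences, provided that both functions have positive derivatives almost everywhere (Theorem~\ref{t:rdu}). Thus one choice per person reveals the share of expected utility maximizers, the dependence between curvature and probability weighting, and the frequency of every Allais pattern.

Second, the same holds for CPT, with loss aversion and separate weights for gains and losses, if either utility has finite positive slopes at the reference point or the weighting functions are analytic (Theorem~\ref{t:cpt}).

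Third, identification does not depend on agents resolving small utility differences correctly. Suppose that they make logit or probit errors, with a precision that varies across agents and may be correlated with tastes. Then the joint distribution of preferences and precision is identified, with no differentiability assumption at all (Theorem~\ref{t:noise}). For RDU we require an exponential moment of precision, and for CPT a compact support.

We then locate the limits of uniqueness. With finitely many prizes, as in Lin's papers, random RDU is identified when there are four or more. It is not identified when there are three, even if all agents share a known utility function (Theorem~\ref{t:finite}). This is the reverse of the pattern for weighted utility. We also show by example that random cautious expected utility is not identified.

As far as we know, these are the first identification results for RDU and CPT in which both utility and weights are nonparametric random functions. \citet{KA} give a test of random RDU on finite data, which concerns the existence of a rationalization. \citet{CSSG} identify non-expected utility preferences from aggregate bets when heterogeneity is one-dimensional. \citet{BFE} estimate parametric mixtures from many choices per subject. For utility that is linear in finitely many random coefficients, identification is due to \citet{IT} without errors and to \citet{FKRB} with logit errors. We borrow from the first the use of half-space probabilities, and from the second the recovery of moments from derivatives at indifference. Other debts are noted where they arise.

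Section 2 sets up the models. Section 3 gives the results for binary menus, and Section 4 treats finite prize sets and the counterexamples. Section 5 concludes. The longer proofs are in the appendices.

\section{Random Utility Model}
\subsection{Random choice and random utility}
Let $Z\subset\R$ be a set of prizes, and let $\Delta$ be the set of lotteries on $Z$ with finite support. A menu is a nonempty finite subset of $\Delta$. A model consists of a standard Borel space of types $\theta$ and utility functions $V_\theta:\Delta\to\R$ that are measurable in $\theta$. We usually omit the subscript. A population is a countably additive probability measure on types.

\begin{definition}
The random choice induced by a population $\mu$ assigns to each menu $D$ and each $A\subset D$ the probability
\[\rho_D(A)=\mu\Big\{\theta:A=\arg\max_{p\in D}V_\theta(p)\Big\}.\]
Two populations agree on binary menus if they induce the same $\rho_D$ whenever $|D|=2$.
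\end{definition}

We say that a population has a property if it is carried by a Borel set of types with that property. We use the following consequence of the Lusin--Souslin theorem \citep[Corollary 15.2]{Kechris}: if a Borel map into a standard Borel space is one-to-one on a Borel set carrying $\mu$ and $\mu'$, and has the same distribution under both, then $\mu=\mu'$. So it suffices to recover the distribution of any statistic that determines the type.

\subsection{Rank-dependent preferences}
Let $\HH$ be the set of continuous, strictly increasing maps of $[0,1]$ onto itself, with the uniform topology. Its Borel $\sigma$-field is generated by evaluation at points. For $u\in\HH$, let $du$ be the atomless measure with distribution function $u$.

\begin{definition}
Let $Z=[0,1]$. An RDU type is a pair $(u,w)\in\HH^2$, with
\[V(p)=\int_0^1 w\big(p\{z:z>x\}\big)\,du(x).\]
\end{definition}

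Expected utility is the case $w(a)=a$. We work with the geometric form of RDU due to \citet{Segal}. A \emph{staircase} is a finite union of rectangles $[0,x]\times[0,a]$ in the unit square. Up to boundaries, staircases are exactly the regions under the graphs $x\mapsto p\{z:z>x\}$ of lotteries. The value of a lottery is the mass of its staircase under the product measure $du\otimes dw$. Boundaries have no mass, and we ignore them.

\begin{definition}
Let $Z=[-1,1]$. A CPT type is $(u,v,w_+,w_-,\lambda)\in\HH^4\times(0,\infty)$, with
\[V(p)=\int_0^1 w_+\big(p\{z:z>x\}\big)\,du(x)-\lambda\int_0^1 w_-\big(p\{z:z<-x\}\big)\,dv(x).\]
\end{definition}

A lottery is now a gain staircase and a loss staircase whose heights sum to at most one. Its value is the mass of the first under $du\otimes dw_+$ minus the mass of the second under $\lambda\,dv\otimes dw_-$.

Every function in $\HH$ has a finite derivative almost everywhere. Call a type \emph{regular} if each of its functions has a positive derivative almost everywhere. This allows kinks and infinite slopes. It holds for all concave or convex members of $\HH$ and for the usual parametric weighting functions.

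\section{Uniqueness from Binary Choice}
\subsection{Rank-dependent utility}
We begin with a version of the standard argument for linear random coefficients. Related Laplace transform arguments appear in \citet{Lin26}.

\begin{lem}\label{l:laplace}
Let $\mu$ and $\mu'$ agree on binary menus, and let $Y_0,\dots,Y_n$ be measurable functions of the type that are almost surely positive under both. Suppose that for all $c_0,\dots,c_n>0$ there are lotteries $p_\epsilon,q_\epsilon$ such that
\[\lim_{\epsilon\downarrow0}\frac{V(q_\epsilon)-V(p_\epsilon)}{\epsilon}=\sum_{i=1}^nc_iY_i-c_0Y_0\]
almost surely under both. Then $(Y_1/Y_0,\dots,Y_n/Y_0)$ has the same distribution under $\mu$ and $\mu'$.
\end{lem}
\begin{proof}
Let $Y=\sum_{i\ge1}c_iY_i/Y_0$. If $c_0$ is not an atom of $Y$ under either population, the probability that $V(q_\epsilon)>V(p_\epsilon)$ converges to the probability that $Y>c_0$. So $Y$ has the same distribution under both, and $\E e^{-Y}$ is the same. As $c_1,\dots,c_n>0$ are arbitrary, the Laplace transforms of the vector coincide.
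\end{proof}

To apply the lemma, we need a single lottery near which all of $u$ and all of $w$ enter linearly. Consider a high chance of a high prize. Its staircase is a rectangle that nearly fills the square. Thin strips laid along the top of the rectangle have masses proportional to values of $u$. Thin strips laid along its right side have masses proportional to values of $w$. Both kinds of strip can be added at once, which is why the \emph{joint} distribution is revealed.

\begin{thm}\label{t:rdu}
Two regular RDU populations that agree on binary menus are equal.
\end{thm}
\begin{proof}
Call $x\in(0,1)$ good if $u'(x)$ exists and lies in $(0,\infty)$ almost surely under both populations. Define good probabilities $a$ in the same way from $w$. By regularity and Fubini's theorem, almost every $x$ and almost every $a$ is good.

Fix good $x^*$ and $a^*$, and points
\[x^*\ge x_1>\dots>x_n>0,\qquad a^*=a_1>\dots>a_k>0.\]
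Given positive numbers $c_0,\dots,c_n$ and $e_1,\dots,e_k$, put $C_i=c_1+\dots+c_i$ and $E_j=e_1+\dots+e_j$, with $C_0=E_0=0$. For small $\epsilon$, let $q_\epsilon$ have the staircase
\begin{equation}\label{e:strips}
\bigcup_{i=1}^n[0,x_i]\times[0,a^*+\epsilon C_i]\ \cup\ \bigcup_{j=1}^k[0,x^*+\epsilon E_j]\times[0,a_j].
\end{equation}
Then
\begin{align*}
V(q_\epsilon)=u(x^*)w(a^*)&+\sum_iu(x_i)\big[w(a^*+\epsilon C_i)-w(a^*+\epsilon C_{i-1})\big]\\
&+\sum_jw(a_j)\big[u(x^*+\epsilon E_j)-u(x^*+\epsilon E_{j-1})\big].
\end{align*}
Let $p_\epsilon$ pay $x^*$ with probability $a^*+\epsilon c_0$ and zero otherwise. Almost surely,
\[\frac{V(q_\epsilon)-V(p_\epsilon)}{\epsilon}\to\sum_ic_i\,u(x_i)w'(a^*)+\sum_je_j\,u'(x^*)w(a_j)-c_0\,u(x^*)w'(a^*).\]
Apply Lemma~\ref{l:laplace}, and divide the variables in the second sum by the one with $j=1$. We find that
\[\left(\Big(\frac{u(x_i)}{u(x^*)}\Big)_{1\le i\le n},\ \Big(\frac{w(a_j)}{w(a^*)}\Big)_{2\le j\le k}\right)\]
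has the same distribution under both populations. Now fix $x_1,\dots,x_n$ and $a_2,\dots,a_k$, and let $x^*,a^*\to1$ through good points. The denominators tend to one for every type. Hence all finite-dimensional distributions of $(u,w)$ coincide.
\end{proof}

\citet[Section 4.2]{Lin20} traces non-uniqueness to the fact that joint choice across menus is unobserved. Under the assumptions of Theorem~\ref{t:rdu}, binary choice determines all such joint probabilities. In particular, if a regular RDU population chooses like a regular expected utility population, then almost all of its members are expected utility maximizers.

\subsection{Cumulative prospect theory}
CPT raises a new difficulty. No lottery makes both a gain and a loss very likely. So perturbations of one lottery that change these two probabilities only slightly cannot involve $w_+$ near one and $w_-$ near one together. Either of two conditions overcomes this.

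\begin{thm}\label{t:cpt}
Let two regular CPT populations agree on binary menus. They are equal if both satisfy (i), or if both satisfy (ii):
\begin{enumerate}
\item[(i)] the right derivatives $u'(0)$ and $v'(0)$ exist and lie in $(0,\infty)$;
\item[(ii)] $w_+$ and $w_-$ are real-analytic on $(0,1)$.
\end{enumerate}
\end{thm}

The proof is in Appendix A. Condition (i) is the kink that defines the loss aversion index of \citet{KW}, and it puts no further restriction on the weights. Condition (ii) puts no further restriction on utility. It covers the specification of \citet{TK}, in which utility is a power function.

\subsection{Choice with errors}
The proofs so far use pairs of nearly equal value, and these are the pairs on which people make mistakes. We now add to each type a precision $\tau\in(0,\infty)$, and suppose that the observed probability of choosing $q$ over $p$ is
\begin{equation}\label{e:noise}
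\E\,\Lambda\big(\tau[V(q)-V(p)]\big).
\end{equation}
Here $\Lambda$ is known, and is either the logistic or the standard normal distribution function. A population is a joint distribution of preferences and precision.

\begin{thm}\label{t:noise}
Let two populations generate the same probabilities \eqref{e:noise} for all $p$ and $q$. They are equal in each of the following cases:
\begin{enumerate}
\item[(a)] types are RDU, and $\E e^{\delta\tau}<\infty$ under both populations for some $\delta>0$;
\item[(b)] types are CPT, and both populations are carried by compact subsets of $\HH^4\times(0,\infty)^2$.
\end{enumerate}
\end{thm}

Neither case assumes regularity, and case (b) needs neither condition of Theorem~\ref{t:cpt}.

The proof, in Appendix B, rests on a symmetry. Small cells of the square can be added to a staircase independently of one another if they run from northwest to southeast. Differences of choice probabilities then reveal the expected product of the masses of such cells. Under a product measure, this product is unchanged when the columns of the cells are matched with their rows in a different order. So cells running from northwest to southeast reveal the corresponding moment for all configurations. For CPT, we first use this device in one corner of the square to construct a numeraire against which distant lotteries can be compared.

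\section{Limits of Uniqueness}
\subsection{Finitely many prizes}
Let $Z=\{z_0<\dots<z_N\}$ with $N\ge2$. Identify a lottery $p$ with the vector $1\ge a_1\ge\dots\ge a_N\ge0$, where $a_i=p\{z:z\ge z_i\}$. An RDU type is now a pair $(d,w)$, where $w\in\HH$ and the utility increments $d_i=u(z_i)-u(z_{i-1})$ are positive and sum to one. Then
\[V(p)=\sum_{i=1}^Nd_iw(a_i).\]

\begin{thm}\label{t:finite}
(a) With four or more prizes, two RDU populations that induce the same random choice are equal.

(b) With three prizes, there are two mutually singular distributions of RDU preferences that induce the same random choice on every menu. Under both, $d=(\frac12,\frac12)$ and $w$ is continuously differentiable with positive derivative.
\end{thm}

\begin{proof}[Proof of (a)]
Let $p$ be the sure prize $z_1$, so that $V(p)=d_1$. Let $\Delta_0$ be a countable dense set of lotteries. For every finite $F\subset\Delta_0$, random choice gives the probability that $V(p)\ge V(q)$ for all $q\in F$. As in \citet{Falmagne}, inclusion--exclusion then gives the distribution of the random set $\{q\in\Delta_0:V(q)\le V(p)\}$. We show that this set determines the type.

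Suppose that it is the same for $(d,w)$ and $(\tilde d,\tilde w)$. An interior lottery indifferent to $p$ for the first type is a limit of elements of $\Delta_0$ inside the set and also of elements outside it. So it is indifferent to $p$ for the second type. With $h=\tilde w\circ w^{-1}$, this says that
\begin{equation}\label{e:surface}
\sum_i\tilde d_ih(y_i)=\tilde d_1\quad\text{on}\quad S=\Big\{1>y_1>\dots>y_N>0:\sum_id_iy_i=d_1\Big\}.
\end{equation}
Fix $y\in S$ and an index $i$. Since $N\ge3$, there are two other indices $j$ and $k$. Put $A_l(s)=\tilde d_l[h(y_l+s/d_l)-h(y_l)]$. For small $s,t$, \eqref{e:surface} gives
\[A_i(s)+A_j(t)+A_k(-s-t)=0.\]
Setting $s=0$ and $t=0$ in turn shows that $A_i(s)=A_j(s)=-A_k(-s)$. Hence $A_i(s+t)=A_i(s)+A_i(t)$. By continuity, $h$ is affine near $y_i$.

Every $c\in(0,1)$ is a coordinate of a point of $S$. If $c>d_1$, set $y_1=c$. As the other coordinates vary, $\sum_id_iy_i$ ranges over $(d_1c,c)$, which contains $d_1$. If $c\le d_1$, set $y_2=c$. The sum then ranges over $\big((d_1+d_2)c,\ d_1+(1-d_1)c\big)$, which contains $d_1$ because $d_1+d_2<1$.

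So $h$ is affine on $(0,1)$ and is therefore the identity. By \eqref{e:surface}, $\tilde d$ is proportional to $d$, and hence equal to it.
\end{proof}

Part (b) is proved in Appendix C. The idea is as follows. An indifference curve $w(a_1)+w(a_2)=2y$ does not change when $w$ is replaced by $f\circ w$, where the graph of $f$ is symmetric about $(y,y)$. So each curve detects only half of the possible perturbations of $w$, although which half depends on the curve. By counting integer partitions, we show that some higher-order combination of perturbations escapes all curves at once. Averaging over a suitable random $w$ turns this combination into a difference of two populations.\footnote{\citet{Lin26} also obtains non-uniqueness from a differential operator that annihilates the observables, in the finite-dimensional model of weighted utility.}

\subsection{Two examples}
Theorem~\ref{t:rdu} uses small menus of lotteries with many outcomes. Theorem~\ref{t:finite}(a) uses large menus of lotteries with few outcomes. The first example shows that one of the two kinds of richness is necessary.

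Fix $k$ and $n$, and let $K=kn+1$. Take nonzero smooth functions $b_1,\dots,b_K$ with disjoint supports in $(0,1)$ and $|b_j'|<1$. For $\sigma\in\{0,1\}^K$, let $w_\sigma(a)=a+\sum_j\sigma_jb_j(a)$, and let utility be linear. By Theorems~\ref{t:rdu} and~\ref{t:finite}(a), applied to point masses, these preferences are distinct. Let $\mu$ be uniform on the $\sigma$ with even sum, and $\mu'$ uniform on those with odd sum.

A menu of at most $k$ lotteries, each with at most $n$ outcomes, involves the value of $w$ at no more than $kn$ points of $(0,1)$. These points miss the support of some $b_j$. Switching $\sigma_j$ exchanges $\mu$ and $\mu'$ and leaves the value of every lottery in the menu unchanged. This proves the following.

\begin{prop}
Let $Z$ be $[0,1]$ or a finite set of at least four prizes. For all $k$ and $n$, there are two distinct distributions of smooth RDU preferences that agree on all menus of at most $k$ lotteries with at most $n$ outcomes each.
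\end{prop}

The second example concerns cautious expected utility \citep{CDO}. Let $Z=[0,1]$. A type is a set $U\subset\HH$, and $V(p)=\inf_{u\in U}c_u(p)$, where $c_u(p)=u^{-1}(\sum_zp(z)u(z))$ is the certainty equivalent. We adapt the exchange of upper and lower parts of rankings used by \citet{Fishburn} and \citet{Lin20}.

Let $u_0(x)=x$, $u_L=u_0+b_L$, and $u_H=u_0+b_H$. Here $b_L$ and $b_H$ are smooth, nonnegative and nonzero, have slopes less than one in absolute value, and are supported in $(0,\frac12)$ and $(\frac12,1)$ respectively. Let $\mu$ give equal probability to $\{u_0\}$ and $\{u_0,u_L,u_H\}$. Let $\mu'$ give equal probability to $\{u_0,u_L\}$ and $\{u_0,u_H\}$.

Let $e$ be the mean of a lottery. If $e\ge\frac12$, then $c_{u_L}\ge u_L^{-1}(e)=e$ and $c_{u_H}\ge\frac12$. If $e<\frac12$, then $c_{u_H}\ge u_H^{-1}(e)=e$. So all four types rank lotteries of the first kind strictly above those of the second kind. Values of the first kind depend only on whether $u_H\in U$, and values of the second kind only on whether $u_L\in U$. Choice from any given menu therefore depends on just one of these two events. Each has probability $\frac12$ under both populations, so $\mu$ and $\mu'$ induce the same random choice.

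Under $\mu$, half of the agents maximize the mean. Under $\mu'$, every agent ranks lotteries with means below $\frac12$ by their means, so one who maximized expected utility would be risk neutral. But if $u\in U$ and $u(x)>x$, she strictly prefers $x$ for sure to the lottery paying $1$ with probability $x$ and $0$ otherwise.

\begin{prop}
Random cautious expected utility on $[0,1]$ is not identified by random choice. Neither is the share of expected utility maximizers.
\end{prop}

\section{Conclusions}
For monetary lotteries, the uniqueness of random expected utility extends to rank-dependent utility and cumulative prospect theory. It requires only binary menus, and it survives decision errors. The number of parameters is thus not what separates identified models from unidentified ones. In the counterexamples for betweenness and cautious expected utility, the upper and lower parts of a ranking can be varied separately. Under RDU with four or more prizes, one indifference set already determines the entire preference.

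Some questions remain. We do not know whether regularity can be dropped from Theorem~\ref{t:rdu}, or conditions (i) and (ii) from Theorem~\ref{t:cpt}. Our three-prize counterexample has equally spaced utilities, and we have not settled the case of a known utility with unequal spacing. Finally, the results concern exact choice probabilities and give no rates of estimation.

\appendix
\appendixpage
\section{Proof of Theorem \ref{t:cpt}}
A prize level is now good if it is good for both $u$ and $v$, and a probability is good if it is good for both $w_+$ and $w_-$. Almost all are good. We keep the notation of the proof of Theorem~\ref{t:rdu}.

\medskip\noindent{\bf Case (i).} Fix a good $a<\frac13$, and points
\[1=x_1>\dots>x_n>0,\qquad 1-2a=a_1>\dots>a_k>a.\]
For positive vectors $c$ and $e$, define the staircase
\[T_\epsilon(c,e)=\bigcup_i[0,x_i]\times[0,a+\epsilon C_i]\ \cup\ \bigcup_j[0,\epsilon E_j]\times[0,a_j].\]
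It consists of $[0,1]\times[0,a]$ together with horizontal and vertical strips above it. The two families of strips overlap in a set of mass $O(\epsilon^2)$. So almost surely its mass under $du\otimes dw_+$ is
\[w_+(a)+\epsilon\sum_ic_i\,u(x_i)w_+'(a)+\epsilon\sum_je_j\,u'(0)[w_+(a_j)-w_+(a)]+o(\epsilon),\]
and the analogous formula holds for losses.

Let $q_\epsilon$ have gain staircase $T_\epsilon(c,e)$ and loss staircase $[0,1]\times[0,a]$. Let $p_\epsilon$ have gain staircase $[0,1]\times[0,a+\epsilon c_0]$ and loss staircase $T_\epsilon(\tilde c,\tilde e)$, with its own positive coefficients. For small $\epsilon$, the heights sum to less than one in each lottery. Lemma~\ref{l:laplace} applies with $Y_0=w_+'(a)$ and the variables
\begin{gather*}
u(x_i)w_+'(a),\qquad u'(0)[w_+(a_j)-w_+(a)],\\
\lambda v(x_i)w_-'(a),\qquad \lambda v'(0)[w_-(a_j)-w_-(a)].
\end{gather*}
Taking ratios, the populations agree on the joint distribution of
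\[u(x_i),\quad v(x_i),\quad\frac{w_\pm(a_j)-w_\pm(a)}{w_\pm(1-2a)-w_\pm(a)},\quad\frac{\lambda v'(0)[w_-(1-2a)-w_-(a)]}{u'(0)[w_+(1-2a)-w_+(a)]}.\]
Let $a\to0$ through good points, keeping the $x_i$ and $a_2,\dots,a_k$ fixed. The populations then agree on the distribution of $\big(u,v,w_+,w_-,\lambda v'(0)/u'(0)\big)$. This statistic determines the type.

\medskip\noindent{\bf Case (ii).} Fix a good $a^*<\frac12$ and a good $x^*$, and take $x_1=x^*$. Let $q_\epsilon$ have gain staircase \eqref{e:strips} and loss staircase $[0,x^*]\times[0,a^*]$. Let $p_\epsilon$ have gain staircase $[0,x^*]\times[0,a^*+\epsilon c_0]$ and a loss staircase of the form \eqref{e:strips} with its own coefficients. Lemma~\ref{l:laplace} applies with $Y_0=u(x^*)w_+'(a^*)$ and the variables
\[u(x_i)w_+'(a^*),\quad u'(x^*)w_+(a_j),\quad\lambda v(x_i)w_-'(a^*),\quad\lambda v'(x^*)w_-(a_j).\]
Take ratios and let $x^*\to1$ through good points. The populations agree on the joint distribution of $u$, $v$, the restrictions of $w_\pm/w_\pm(a^*)$ to $[0,a^*]$, and $\lambda w_-'(a^*)/w_+'(a^*)$. By analytic continuation and $w_\pm(1)=1$, the restrictions determine $w_\pm$. The last variable then determines $\lambda$. \qed

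\section{Proof of Theorem \ref{t:noise}}
Call a quantity \emph{identified} if it is the same under the two populations. We use the following properties of $\Lambda$. All its derivatives are bounded, $\Lambda^{(k)}(0)\ne0$ for odd $k$, and it extends holomorphically to a strip around $\R$. A random variable $\xi$ with distribution function $\Lambda$ is symmetric and has all moments.

Divide a rectangle $Q=I\times J$ into $n\times n$ congruent cells. A \emph{$k$-chain} $C$ is a set of cells $C_1,\dots,C_k$ whose column indices strictly increase and whose row indices strictly decrease. Let $S_C$ be the union of the cells that are not in $C$ but lie weakly southwest of some cell of $C$. For every $T\subset C$, the set $S_C\cup T$ is a staircase in $Q$, that is, a finite union of rectangles sharing the southwest corner of $Q$. For a finite measure $m$ that does not charge cell boundaries, and a smooth $\psi$,
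\begin{equation}\label{e:diff}
\sum_{T\subset C}(-1)^{k-|T|}\psi(m(T))=\prod_{r=1}^km(C_r)\int_{[0,1]^k}\psi^{(k)}\Big(\sum_rt_rm(C_r)\Big)dt.
\end{equation}

\begin{lem}\label{l:chain}
Let $R_1,\dots,R_k\subset Q$ be rectangles. There are numbers $\kappa_n(C)\ge0$, indexed by the $k$-chains, with the following property. If $m$ is a product of atomless finite measures on $I$ and $J$, then $\sum_C\kappa_n(C)\prod_rm(C_r)$ is at most $m(Q)^k$ and converges to $\prod_rm(R_r)$ as $n\to\infty$.
\end{lem}
\begin{proof}
Write $m=m_1\otimes m_2$ and $R_r=I_r\times J_r$. Summing over permutations $\sigma$, let
\[f(x)=\sum_\sigma\prod_r1_{I_r}(x_{\sigma(r)}),\qquad g(a)=\sum_\sigma\prod_r1_{J_r}(a_{\sigma(r)}).\]
Let $\kappa_n(C)=f(x)g(a)$, where $(x_r,a_r)$ is the center of $C_r$. A chain is specified by an arbitrary set of $k$ columns and an arbitrary set of $k$ rows. So the sum is a product of two Riemann sums. As $f\le k!$, the first is at most $m_1(I)^k$. As $m_1$ is atomless, it converges to
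\[\int_{x_1<\dots<x_k}f\,dm_1^{\otimes k}=\prod_rm_1(I_r).\]
The second is treated in the same way.
\end{proof}

For such $m$ the largest mass of a cell tends to zero. So the integral in \eqref{e:diff} tends to $\psi^{(k)}(0)$, uniformly over chains.

\medskip\noindent{\bf Case (a).} Let $m=\tau\,du\otimes dw$ and $Q=[0,1]^2$. The choice between the staircases $S_C\cup T$ and $S_C$ identifies $\E\Lambda(m(T))$. Take expectations in \eqref{e:diff} with $\psi=\Lambda$, multiply by $\kappa_n(C)$, and sum over chains. The integrand is bounded by a constant times $\tau^k$. By dominated convergence,
\[\Lambda^{(k)}(0)\,\E\prod_{r=1}^km(R_r)\]
is identified. Choose each $R_r$ of the form $[0,x]\times[0,1]$ or $[0,1]\times[0,a]$, possibly the whole square. It follows that $\E[\tau^kF]$ is identified for every monomial $F$ in finitely many values of $u$ and $w$, and every odd $k\ge\deg F$.

Fix such $F$ and $k$. Let $\sigma$ be the difference between the measures $B\mapsto\E[\tau^kF\,1_{\tau\in B}]$ for the two populations. All even moments of $\sigma$ vanish. By the exponential moment, $t\mapsto\int\cos(t\tau)\,d\sigma(\tau)$ is holomorphic in a strip around $\R$, so it is identically zero. Since $\sigma$ lives on $(0,\infty)$, this gives $\sigma=0$. Thus $\E[F\,1_{\tau\in B}]$ is identified for all $F$ and all Borel $B$. The values of $u$ and $w$ are bounded, so these moments determine the population.

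\medskip\noindent{\bf Case (b).} Let $m_+=\tau\,du\otimes dw_+$ and $m_-=\tau\lambda\,dv\otimes dw_-$. Fix $\eta\in(0,1)$ and put
\[Q_0=[1-\eta,1]\times[0,\eta],\quad Q_+=[0,1-\eta]\times[\eta,1],\quad Q_-=[0,1]\times[0,1-\eta].\]
Let $X=m_+(Q_0)$. By compactness, the total masses of $m_\pm$ are bounded and $X$ is bounded away from zero. For staircases $S_+$ in $Q_+$ and $S_-$ in $Q_-$, let
\[M=m_+(S_+)+m_-(S_-).\]

\emph{Step 1: a numeraire.} Let $G=[0,1-\eta]\times[0,\eta]$, let $C$ be a $k$-chain in $Q_0$, and let $T\subset C$. Let $q$ have gain staircase $G\cup S_+\cup S_C\cup T$ and no losses. Let $p$ have gain staircase $G\cup S_C$ and loss staircase $S_-$; these heights sum to at most one. The choice between $q$ and $p$ identifies $\E\Lambda(M+m_+(T))$.

Apply \eqref{e:diff} with $\psi=\Lambda(M+\cdot)$, and Lemma~\ref{l:chain} with every $R_r=Q_0$. This identifies $\E[\Lambda^{(k)}(M)X^k]$ for all $k\ge0$. These numbers are the derivatives at zero of the real-analytic function $t\mapsto\E\Lambda(M+tX)$, which is therefore identified on all of $\R$. It is the distribution function of $(\xi-M)/X$, where $\xi$ is independent of the type. Hence for every integer $L\ge0$ and all $S_\pm$ we have identified
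\begin{equation}\label{e:mom}
\E\Big[\Big(\frac{M-\xi}{X}\Big)^L\Big]=\sum_{0\le 2i\le L}\binom{L}{2i}\E[\xi^{2i}]\ \E\big[X^{-L}M^{L-2i}\big].
\end{equation}

\emph{Step 2: all moments.} We claim that
\begin{equation}\label{e:mixed}
\E\Big[X^{-L}\prod_{r=1}^km_+(R_r)\prod_{r=1}^lm_-(R_r')\Big]
\end{equation}
is identified whenever $k+l=L-2i$ with $i\ge0$, for all rectangles $R_r\subset Q_+$ and $R'_r\subset Q_-$.

Fix $L$ and use induction on $i$. Since $M$ is a finite sum of masses of rectangles, the terms of \eqref{e:mom} with index less than $i$ are identified by the induction hypothesis. Subtract them. What remains is the expectation of a polynomial in $M$ of degree $k+l$, whose leading coefficient is a known positive multiple of $X^{-L}$.

Take a $k$-chain $C$ in $Q_+$ and an $l$-chain $C'$ in $Q_-$. Put $S_+=S_C\cup T$ and $S_-=S_{C'}\cup T'$, and form the alternating sum over $T\subset C$ and $T'\subset C'$. This is a difference of order $k+l$. It removes all lower powers of $M$ and leaves a known positive multiple of
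\[\E\Big[X^{-L}\prod_rm_+(C_r)\prod_rm_-(C'_r)\Big].\]
Lemma~\ref{l:chain}, applied in $Q_+$ and in $Q_-$, now proves the claim.

The numbers \eqref{e:mixed} are all the joint moments of the bounded variables $X^{-2}$, $m_+(R)/X$ and $m_-(R')/X$. So the joint distribution of the masses $m_+(R)$ and $m_-(R')$, for rectangles $R\subset Q_+$ and $R'\subset Q_-$, is identified. Letting $\eta\to0$ extends this to all rectangles in the unit square. These masses determine $(u,v,w_+,w_-,\lambda,\tau)$. \qed

\section{Proof of Theorem \ref{t:finite}(b)}
Write a lottery as $(a,b)$ with $1\ge a\ge b\ge0$, and let $V(a,b)=\frac12[w(a)+w(b)]$. Rescaling $w$ does not change the preference, so we drop the normalization $w(1)=1$ until the last step. We construct a nonzero signed measure that vanishes on every choice event.

\medskip\noindent{\bf Step 1: a perturbation that no indifference curve detects.}
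Let $\omega$ be a smooth function on $\R$ with compact support, equal to one on $[-5,5]$. For an integer $K\ge1$ and $s\in\R^K$, define
\[f_s(z)=z+\omega(z)\sum_{n=1}^Ks_nz^{n+1}.\]
Restrict $s$ to a closed ball around zero on which $\frac12\le f_s'\le2$. Let $Y_s(y_0,r_0,r)$ be the unique solution $Y$ of
\begin{equation}\label{e:curve}
f_s(Y+r)+f_s(Y-r)=f_s(y_0+r_0)+f_s(y_0-r_0).
\end{equation}
It is smooth in all variables, and $Y_0=y_0$. In the coordinates $y=\frac12[w(a)+w(b)]$ and $r=\frac12[w(a)-w(b)]$, it describes the indifference curve of $f_s\circ w$ through $(y_0,r_0)$. Give a multi-index $\alpha$ the weight $\|\alpha\|=\sum_nn\alpha_n$.

\begin{lem}\label{l:operator}
There are $K\ge1$ and a nonzero functional $P=\sum_{\|\alpha\|=K}P_\alpha\,\partial_s^\alpha|_{s=0}$, with constant coefficients, such that
\[P\big[H\big(Y_s(y_0,r_0,r_1),\dots,Y_s(y_0,r_0,r_k)\big)\big]=0\]
for all $k$, all smooth $H:\R^k\to\R$, and all $y_0,r_0,\dots,r_k\in[-2,2]$.
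\end{lem}
\begin{proof}
For these arguments and small $s$, equation \eqref{e:curve} reads
\[2(Y-y_0)=\sum_ns_n\big[(y_0+r_0)^{n+1}+(y_0-r_0)^{n+1}-(Y+r)^{n+1}-(Y-r)^{n+1}\big].\]
Solve recursively for the Taylor series of $Y$ in $s$. By induction, the coefficient of $s^\alpha$ is a homogeneous polynomial in $(y_0,r_0,r)$ of degree $\|\alpha\|+1$, and it is even in $r$. Since $Y=y_0$ when $r=r_0$, we have an identity of formal series in $s$,
\[Y-y_0=\sum_{j\ge1}(r^{2j}-r_0^{2j})\,U_j.\]
The series $U_j$ do not involve $r$. The coefficient of $s^\alpha$ in $U_j$ is a homogeneous polynomial in $(y_0,r_0)$ of degree $\|\alpha\|-(2j-1)$, and is zero if this number is negative.

The Taylor series of $H(\cdots)$ is therefore a linear combination, with coefficients independent of $s$, of products $U^\beta=\prod_jU_j^{\beta_j}$. Let $\ell(\beta)=\sum_j(2j-1)\beta_j$. Then $PU^\beta$ is zero if $\ell(\beta)>K$. Otherwise it is a homogeneous polynomial in $(y_0,r_0)$ of degree $K-\ell(\beta)$. It suffices to make all these polynomials vanish identically. Each $\beta$ with $\ell(\beta)\le K$ thus imposes $K-\ell(\beta)+1$ homogeneous linear equations on $(P_\alpha)$.

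The number of unknowns is $\pi(K)$, the number of partitions of $K$. The number of equations is $\sum_{\ell=0}^K(K-\ell+1)\pi_o(\ell)$, where $\pi_o$ counts partitions into odd parts. Both expressions equal one at $K=0$. Suppose that the first never exceeds the second. Comparing generating functions gives, for $0<x<1$,
\[\prod_{n\ge1}\frac1{1-x^n}\le\frac1{(1-x)^2}\prod_{n\text{ odd}}\frac1{1-x^n}.\]
This implies $(1-x)^2\le(1-x^2)(1-x^4)(1-x^6)$, which is false near $x=1$. So for some $K\ge1$ there are more unknowns than equations, and a nonzero solution exists.
\end{proof}

Fix such $K$ and $P$, and let $h_s=f_s^{-1}$.

\medskip\noindent{\bf Step 2: a reference measure.}
Let $B$ be a standard Brownian motion on $[0,1]$, and let $w(t)=\int_0^te^{B_x}dx$. From now on, $\E$ refers to the law $\gamma$ of $w$. Let $h=h_s$ and $g=h''/h'$. For bounded measurable $\Phi$,
\begin{equation}\label{e:change}
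\E\,\Phi(w)=\E\big[\Phi(h_s\circ w)J_s(w)\big],
\end{equation}
where
\[J_s(w)=\sqrt{h'(w(1))}\,\exp\Big\{g(0)-g(w(1))w'(1)+\int_0^1\big(g'-\tfrac12g^2\big)(w)\,(w')^2\,dt\Big\}.\]
This is a version of Shavgulidze's quasi-invariance formula; see \citet[Section 11.5]{Bogachev}. We include the derivation.

Since $h(0)=0$ and $h'(0)=1$, we have $(h\circ w)(t)=\int_0^te^{\tilde B_x}dx$, where $\tilde B_t=B_t+\int_0^tg(w)w'\,dx$. The drift $g(w)w'=g(w)e^{\tilde B}/h'(w)$ is adapted, and it is bounded until $|\tilde B|$ first reaches $n$. Girsanov's theorem, applied to the drift stopped at that time, gives
\[\E\big[\Phi(w)1_{\sup|B|<n}\big]=\E\Big[\Phi(h\circ w)1_{\sup|\tilde B|<n}\,e^{-\int_0^1g(w)w'dB-\frac12\int_0^1g(w)^2(w')^2dt}\Big].\]
Let $n\to\infty$, using monotone convergence for the positive and negative parts of $\Phi$. It\^o's formula gives
\[\int_0^1g(w)w'\,dB=g(w(1))w'(1)-g(0)-\int_0^1g'(w)(w')^2dt-\tfrac12\log h'(w(1)),\]
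and \eqref{e:change} follows.

\medskip\noindent{\bf Step 3: the signed measure.}
Fix distinct $t_1,\dots,t_K\in(0,1)$. The Jacobian of $s\mapsto(f_s(t_i)/f_s(1))_i$ at zero has entries $t_i^{n+1}-t_i$. It is invertible, since a nonzero polynomial of degree at most $K+1$ cannot vanish at $0,1,t_1,\dots,t_K$. As $P\ne0$, there is a bounded smooth function $F$ of the ratios $w(t_i)/w(1)$ such that $P[F(f_s\circ w)]>0$ when $w$ is the identity. By continuity, the inequality holds whenever $(w(t_1),\dots,w(t_K),w(1))$ lies in a small neighborhood of $(t_1,\dots,t_K,1)$. Let $\zeta\ge0$ be smooth, compactly supported in that neighborhood, and positive at $(t_1,\dots,t_K,1)$.

Let $\Gamma(w)=w'(1)+\int_0^1(w')^2dt$. Let $\eta\ge0$ be smooth, equal to one on $[0,3]$ and to zero on $[4,\infty)$. Define
\[\chi(w)=\eta(\Gamma(w))\,\zeta\big(w(t_1),\dots,w(t_K),w(1)\big),\qquad \chi_s(w)=\chi(h_s\circ w)J_s(w).\]
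If $\chi(w)\ne0$, then $w(1)\le2$ by the Cauchy--Schwarz inequality. Since $h_s'\ge\frac12$, we have $\chi_s(w)=0$ whenever $\Gamma(w)>16$. On $\{\Gamma\le16\}$, the formulas for $\Gamma$ and $J_s$ show that $\chi_s(w)$ is smooth in $s$, with each derivative bounded uniformly in $w$. So
\[\nu(dw)=P[\chi_s(w)]\,\gamma(dw)\]
is a finite signed measure, and $P$ commutes with the expectations below.

By \eqref{e:change}, $\E\chi_s=\E\chi$ does not depend on $s$. So $\nu$ has total mass zero. Again by \eqref{e:change},
\begin{equation}\label{e:nonzero}
\int F\,d\nu=\E\big[\chi(w)\,P[F(f_s\circ w)]\big]>0.
\end{equation}
Indeed, the integrand is nonnegative, and it is positive when $\sup|B|$ is small, an event of positive probability.

\medskip\noindent{\bf Step 4: $\nu$ vanishes on choice events.}
Let $D=\{p_0,\dots,p_k\}$ with $p_i=(a_i,b_i)$, and let $p_0\in A\subset D$. Put
\[y_i=\tfrac12[w(a_i)+w(b_i)],\qquad r_i=\tfrac12[w(a_i)-w(b_i)],\qquad\delta_i(w)=y_0-y_i.\]
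The event $\mathcal N$ that $A$ is the optimal set requires $\delta_i=0$ for $p_i\in A$ and $\delta_i>0$ for $p_i\notin A$. For $i\ge1$, let $T_i(s,w)=Y_s(y_0,r_0,r_i)-y_i$. By \eqref{e:curve},
\[\delta_i(f_s\circ w)=T_i\int_0^1\tfrac12\big[f_s'(y_i+tT_i+r_i)+f_s'(y_i+tT_i-r_i)\big]dt.\]
Replacing $w$ by $h_s\circ w$, we obtain
\[T_i(s,h_s\circ w)=\delta_i(w)L_i(s,w),\]
where $L_i\in[\frac12,2]$ is a smooth function of $s$ and finitely many values of $w$. Its derivatives in $s$ are bounded on $\{\Gamma\le16\}$.

For $p_i\in A$, let $\phi_i$ be smooth with compact support and $\phi_i(0)=1$. For $p_i\notin A$, let $\phi_i$ be smooth, zero on $(-\infty,0]$ and one on $[1,\infty)$. Let $\epsilon>0$. By Lemma~\ref{l:operator}, $P[\prod_i\phi_i(T_i(s,w)/\epsilon)]=0$ whenever $\chi(w)\ne0$. Multiply by $\chi(w)$, take expectations, and use \eqref{e:change}. This gives
\[0=\E\,P\Big[\chi_s(w)\prod_{i=1}^k\phi_i\big(\delta_i(w)L_i(s,w)/\epsilon\big)\Big].\]
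Expand by the product rule. A derivative of positive order of $\phi_i(\delta_iL_i/\epsilon)$ is a sum of terms
\[\phi_i^{(j)}(\delta_iL_i/\epsilon)\,(\delta_i/\epsilon)^j,\qquad j\ge1,\]
times bounded factors that do not depend on $\epsilon$. Since $\phi_i^{(j)}$ has compact support and $L_i\ge\frac12$, these terms are bounded uniformly in $\epsilon$ and $w$. For each $w$ they vanish once $\epsilon$ is small, whether or not $\delta_i(w)=0$. The undifferentiated product converges to $1_{\mathcal N}$. By dominated convergence,
\[0=\E\big[1_{\mathcal N}\,P[\chi_s]\big]=\nu(\mathcal N).\]

\medskip\noindent{\bf Step 5: the two populations.}
Let $\bar\nu$ be the image of $\nu$ under $w\mapsto w/w(1)\in\HH$. The function $F$ and the events $\mathcal N$ are invariant under this map. So $\bar\nu$ is nonzero by \eqref{e:nonzero}, has total mass zero, and vanishes on every choice event. Its positive and negative parts, divided by their common mass, are mutually singular populations that induce the same random choice. Both are carried by continuously differentiable functions with positive derivative.

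Finally, distinct $w\in\HH$ represent distinct preferences. Indeed, $(a,b)$ is indifferent to $(t,t)$ exactly when $w(t)=\frac12[w(a)+w(b)]$, so the preference determines $w^{-1}$ at every dyadic rational. \qed

\end{document}
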